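\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Hegselmann's consensus conjecture holds for balls in every dimension above one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2004, Hegselmann conjectured that, however small the confidence radius, sufficiently many agents spread evenly over an interval reach a consensus in the Hegselmann-Krause model. Simulations speak against this, and consensus has been proven only for a bounded range of interval lengths. We prove that the statement is true when the interval is replaced by a Euclidean ball of any dimension $d\geq 2$. Normalise the confidence radius to $1$. For every $L$, agents drawn uniformly at random from a ball of radius $L$ reach an exact consensus, with a probability that tends to $1$ exponentially fast in their number. So do the points of any sufficiently fine grid in the ball. The time required lies between $cL^2/\log L$ and $(\frac{d+1}{d-1}+o(1))L^2$. Consensus and the upper bound extend to all rotation invariant distributions with compact connected support and no atom at the centre, and in this class the constant is optimal. For isotropic normal opinions of any variance, all but a vanishing fraction of the agents end up in one cluster. The proofs use no numerical computation.
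\end{abstract}

\section{Introduction}

In the Hegselmann-Krause model \cite{HK}, or HK-model, each of $n$ agents holds at time $t$ an opinion $f_t(i)\in\R^d$, with one coordinate for each issue under discussion. The opinions evolve by
\begin{equation}\label{eq:hk}
f_{t+1}(i)=\frac{1}{|\mathcal N_i|}\sum_{j\in\mathcal N_i}f_t(j),\qquad \mathcal N_i=\{j:|f_t(j)-f_t(i)|\leq 1\},
\end{equation}
where distances are Euclidean. Agent $i$ is said to \emph{see} the agents in $\mathcal N_i$. The confidence radius has been scaled to $1$, so spreading out the opinions amounts to making the agents more closed-minded.

Every such system \emph{freezes} after finitely many steps\footnote{The number of steps is $O(n^4)$ in every dimension \cite{M}, and can be of order $n^3$ already on the line \cite{YG}.} \cite{BBCN}. The agents then form \emph{clusters} of equal opinions, any two of which are more than $1$ apart. A state with only one cluster is a \emph{consensus}. A basic question is when a large, evenly spread population ends in a consensus.

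Most of the work on this question concerns opinions in an interval $[0,L]$. Hegselmann conjectured in 2004 that for every $L$ some number of equally spaced agents reaches a consensus, see \cite{L}. Simulations suggest otherwise, and Wedin and Hegarty \cite{WH} conjectured that large random populations fragment for all $L$ above a finite threshold. They also constructed a symmetric density on an interval which never reaches a consensus in the continuous agent model of Blondel, Hendrickx and Tsitsiklis \cite{BHT}. Lorenz \cite{L} found numerically that consensus is lost a little above $L=5$ and then ``strikes back'' near $L=6$. The closest predecessor of the present paper is Wedin's \cite{W}, which gives a computer assisted proof of consensus for $L\leq 5.2$ and for $L$ close to $6$, for both equally spaced and uniformly random agents.

For $d\geq2$ the question has been studied by simulation, mainly on cubes and simplices, where a threshold is again observed \cite{FLPR,L2}. We know of no earlier proof of consensus, in any dimension, for random opinions spread uniformly over an arbitrarily large region. Our first theorem shows that for balls there is no threshold at all.

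\begin{theorem}\label{thm:ball}
Let $d\geq 2$ and $L>0$, and let $B_L\subset\R^d$ be the closed ball of radius $L$ about the origin.
\begin{enumerate}
\item There are $T,C,c>0$, depending on $d$ and $L$, such that $n$ opinions drawn uniformly and independently from $B_L$ reach a consensus within $T$ steps with probability at least $1-Ce^{-cn}$. The equally spaced opinions $h\mathbb Z^d\cap B_L$ reach a consensus within $T$ steps for all sufficiently small $h>0$.
\item As $L\to\infty$, one may take $T=(\frac{d+1}{d-1}+o(1))L^2$.
\item There is $c_d>0$ such that, for every sufficiently large $L$, at least $c_dL^2/\log L$ steps are needed. This holds with probability tending to $1$ in the random case, and for all sufficiently small $h$ in the equally spaced case.
\end{enumerate}
\end{theorem}

As in \cite{W}, we pass through a continuum of agents. We describe it by a probability measure $\mu$ on $\R^d$. Its update $U\mu$ is obtained by moving each point to the barycentre of the mass it sees. Call $\mu$ \emph{radial} if it is invariant under the orthogonal group, and \emph{admissible} if, in addition, its support is connected and $\mu(\{0\})=0$. Write $T(\mu)$ for the first time $t$ at which $U^t\mu$ is a point mass.

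\begin{theorem}\label{thm:radial}
Let $d\geq2$.
\begin{enumerate}
\item Every compactly supported radial $\mu$ has $T(\mu)<\infty$, and
\[
\sup\{T(\mu):\mu\text{ radial},\ \supp\mu\subseteq B_L\}=\Big(\frac{d+1}{d-1}+o(1)\Big)L^2\qquad(L\to\infty).
\]
\item Let $\mu$ be admissible and compactly supported, let $B_L$ be the smallest ball containing its support, and let $L'<L+1$. Consider a sequence of finite configurations in $B_{L'}$ whose empirical measures converge weakly to $\mu$. Then all but finitely many of them reach a consensus within $T(\mu)+2$ steps.
\end{enumerate}
\end{theorem}

If the opinions on the $d$ issues are independent and normally distributed with a common variance, then their joint distribution is radial about its mean but has unbounded support. This case is covered by our third theorem.

\begin{theorem}\label{thm:gauss}
Let $d\geq2$, and let $\mu$ be admissible with $\int e^{\varepsilon|x|^2}d\mu<\infty$ for some $\varepsilon>0$. Start from the first $n$ terms of an independent sequence with law $\mu$. Then, almost surely, the largest cluster of the frozen state contains $(1-o(1))n$ agents as $n\to\infty$.
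\end{theorem}

The mechanism is curvature. On the line, a group which loses sight of everybody else comes to rest. In a radial configuration the corresponding group is a spherical shell, which keeps contracting. We claim no novelty for this picture. The slow contraction of a regular polygon gives the quadratic lower bound on the freezing time in \cite{BBCN}, and the dynamics on a disc are discussed in \cite{HMZ} in connection with rendezvous problems. The work lies in controlling arbitrarily many interacting shells, whose order is not preserved, and in showing that no single agent of an asymmetric sample is left behind.

The rule \eqref{eq:hk} is also known as blurring mean shift. For a Gaussian kernel, under which all points interact, the collapse of Gaussian data is known \cite{CP}. Theorem \ref{thm:gauss} concerns a flat kernel of arbitrarily short range.

The paper is organised as follows.

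{\bf Section 2} sets up the continuum model, collects the geometry of shells and shows that an admissible measure never meets a discontinuity of $U$.

{\bf Section 3} proves a weighted energy inequality, valid in all dimensions, and deduces a lower bound on the time to consensus.

{\bf Section 4} proves Theorems \ref{thm:radial} and \ref{thm:ball}, and {\bf Section 5} proves Theorem \ref{thm:gauss}.

{\bf Section 6} discusses what remains open.

\section{Definitions and preliminary results}

\begin{definition}
A \emph{profile} is a Borel probability measure $\mu$ on $\R^d$. It is \emph{discrete} if it is the empirical measure of a finite configuration. Its \emph{radius} is $R(\mu)=\sup\{|x|:x\in\supp\mu\}$. With $B(x)$ the closed unit ball about $x$, put
\[
W_\mu(x)=\mu(B(x)),\qquad F_\mu(x)=\frac{1}{W_\mu(x)}\int_{B(x)}y\,d\mu(y).
\]
We set $F_\mu(x)=x$ if $W_\mu(x)=0$, which never happens on $\supp\mu$. The \emph{update} $U\mu$ is the image of $\mu$ under $F_\mu$.
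\end{definition}

\begin{obs}
On discrete profiles, $U$ acts by \eqref{eq:hk}. For every profile, $|F_\mu(x)-x|\leq1$ and $R(U\mu)\leq R(\mu)$. If $R(\mu)\leq\frac12$, then $U\mu$ is a point mass. If $\mu$ is radial, so is $U\mu$.
\end{obs}

\begin{definition}
A profile $\mu$ has \emph{no ties} if $\mu(\partial B(x))=0$ for $\mu$-almost every $x$.
\end{definition}

Convergence of profiles will always mean weak convergence. The next lemma takes the place of the continuity at regular profiles used in \cite{BHT,W}.

\begin{lemma}\label{lem:cont}
Let $\mu_n\to\mu$. If $x_n\to x\in\supp\mu$ and $\mu(\partial B(x))=0$, then $F_{\mu_n}(x_n)\to F_\mu(x)$. If $\mu$ has no ties, then $U\mu_n\to U\mu$.
\end{lemma}

\begin{proof}
The translates of $\mu_n$ by $-x_n$ converge to the translate of $\mu$ by $-x$. The functions $1_{B(0)}(y)$ and $y1_{B(0)}(y)$ are bounded, and are continuous almost everywhere for the limit. Their integrals therefore converge, which gives the first claim.

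For the second, use Skorokhod's representation theorem to choose $X_n$ and $X$ with laws $\mu_n$ and $\mu$ such that $X_n\to X$ almost surely. Then $F_{\mu_n}(X_n)\to F_\mu(X)$ almost surely.
\end{proof}

Except in Section 3, we assume from now on that $d\geq2$. Fix a unit vector $e$ and put
\[
\kappa=\frac{d-1}{d+1}.
\]

\begin{definition}
For $s\geq0$, let $\sigma_s$ be the uniform probability measure on the sphere of radius $s$ about the origin. For $r\geq0$, the \emph{visibility} is $k(r,s)=\sigma_s(B(re))$. When it is positive, let $Y$ have the law $\sigma_s$ conditioned on $B(re)$, and put
\[
\pi(r,s)=\mathbb E\,(Y\cdot e),\qquad V(r,s)=\mathbb E\,|Y-\mathbb EY|^2.
\]
\end{definition}

\begin{lemma}\label{lem:shell}
There are constants $A\geq1$ and $0<V_0\leq1$, depending only on $d$, such that the following hold.
\begin{enumerate}
\item The function $k$ is symmetric, positive for $|r-s|<1$ and zero for $|r-s|>1$. Moreover, $k(r,\cdot)$ is non-increasing on $[r,\infty)$.
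\item If $r,s,r',s'$ lie in an interval of length $2$ and $|r-s|\leq\frac45$, then $k(r',s')\leq Ak(r,s)$.
\item If $s\geq\frac14$ and $|r-s|\leq\frac12$, then $V(r,s)\geq V_0$.
\item As $r\to\infty$ and $s-r\to0$, we have $k(r,s)/k(r,r)\to1$ and $V(r,s)\to\kappa$.
\item For $r>0$ we have $\pi(r,s)\geq\max\{0,\,s-\frac1{2r}\}$. If $|1-r|<s<1+r$, then $\pi(r,s)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit vector $\omega$,
\[
|re-s\omega|^2=(r-s)^2+rs|\omega-e|^2.
\]
This gives (i). It also shows that, for $|r-s|<1$, the visible part of the sphere is the cap $\{s\omega:rs|\omega-e|^2\leq a^2\}$, where $a=\sqrt{1-(r-s)^2}$.

Translate this cap by $-se$ and scale it by $1/a$. As $r\to\infty$, it flattens to the unit ball of $e^\perp$, uniformly in $s$. The uniform measure on a unit ball of dimension $d-1$ has variance $\kappa$. Hence, for some $\alpha_d>0$ and uniformly in $|r-s|<1$,
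\[
k(r,s)=(\alpha_d+o(1))(a/r)^{d-1},\qquad V(r,s)=(\kappa+o(1))a^2.
\]
This proves (iv), as well as (ii) and (iii) for large $r$. If $r$ is bounded and $|r-s|\leq\frac45$, then $a\geq\frac35$, so the angular radius of the cap is bounded away from zero. The same is then true of $k(r,s)$ and, because $d\geq2$, of $V(r,s)/s^2$. This completes (ii) and (iii).

Finally, the mean of $y\cdot e$ over a cap centred on the direction $e$ is non-negative. It is positive unless the cap is the whole sphere, which is not the case when $r+s>1$. Also, every $y$ in the cap satisfies $2r\,y\cdot e\geq r^2+s^2-1\geq 2rs-1$. This proves (v).
\end{proof}

A radial profile $\mu$ is determined by its \emph{radial law} $\nu$, the distribution of $|x|$. An agent at radius $r$ sees the mass $W(r)=\int k(r,s)\,d\nu(s)$. When $W(r)>0$, define
\[
dP_r(s)=\frac{k(r,s)\,d\nu(s)}{W(r)},\qquad m(r)=\int s^2\,dP_r(s),\qquad \tau(r)=|F_\mu(re)|.
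\]
Thus $P_r$ is the law of the radius of a random neighbour, and the radial law $\nu'$ of $U\mu$ is the image of $\nu$ under $\tau$. By symmetry, $F_\mu(re)$ is a multiple of $e$. Moreover, $m(r)-\tau(r)^2$ is the variance of a random neighbour, which is at least its expected conditional variance given its radius. Hence
\begin{equation}\label{eq:tau}
\tau(r)=\int\pi(r,s)\,dP_r(s),\qquad \tau(r)^2\leq m(r)-\int V(r,s)\,dP_r(s).
\end{equation}

\begin{prop}\label{prop:ties}
Let $\mu$ be admissible and $t\geq0$. Then $U^t\mu$ is admissible or has radius less than $1$, and in either case it has no ties. Consequently, $\mu_n\to\mu$ implies $U^t\mu_n\to U^t\mu$.
\end{prop}

\begin{proof}
If $x\neq0$ and $s>0$, then $\partial B(x)$ meets the sphere of radius $s$ inside a hyperplane, so $\sigma_s(\partial B(x))=0$. A radial profile can therefore give mass to $\partial B(x)$, for $x\neq0$, only if $|x|=1$ and there is an atom at the origin. It follows that admissible profiles have no ties, and neither do radial profiles of radius less than $1$.

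Since the radius never increases, it remains to show that $U\mu$ is admissible when $\mu$ is admissible and $R(\mu)\geq1$. The set $I=\supp\nu\setminus\{0\}$ is an interval of full $\nu$-measure. By Lemma \ref{lem:cont}, $\tau$ is continuous on $I$. So $\supp\nu'$ is the closure of $\tau(I)$, which is an interval, and $\supp U\mu$ is connected.

For $r\in I$, the open interval $(|1-r|,1+r)$ meets $\supp\nu$. Indeed, if $r>\frac12$ it contains $r$. If $r\leq\frac12$ it contains $1$, and $1\in\supp\nu$ because $r<1\leq R(\mu)$. By \eqref{eq:tau} and Lemma \ref{lem:shell}(i),(v), we get $\tau(r)>0$. Hence $U\mu$ has no atom at the origin.

The last assertion follows from Lemma \ref{lem:cont} by induction on $t$.
\end{proof}

\section{Propagation of energy}

In this section $d\geq1$, no symmetry is assumed, and $c,C$ denote positive constants depending only on $d$. For $\lambda\in\R^d$, define
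\[
E_\lambda(\mu)=\iint(1-|x-y|^2)_+\,e^{\lambda\cdot(x+y)}\,d\mu(x)\,d\mu(y).
\]
When $\lambda\neq0$ we assume that $\mu$ has compact support. The function $1-E_0$ is the usual Lyapunov function of the model \cite{BHT,RMF,M}. The idea of inserting an exponential weight comes from Davies's method for heat kernel bounds \cite{D}.

Write $v(x)=F_\mu(x)-x$ and $N=\{(x,y):|x-y|\leq1\}$. For a function $G(x,y)$, put
\[
\langle G\rangle=\iint_N G(x,y)\,e^{\lambda\cdot(x+y)}\,d\mu(x)\,d\mu(y).
\]

\begin{lemma}\label{lem:energy}
For $|\lambda|\leq1$,
\[
E_\lambda(U\mu)-E_\lambda(\mu)\geq c\,\langle|v(x)|^2\rangle-C|\lambda|^2E_\lambda(\mu).
\]
\end{lemma}

\begin{proof}
Put $u_\pm=v(x)\pm v(y)$. We first show that
\begin{equation}\label{eq:cells}
\langle1\rangle\leq CE_\lambda(\mu),\qquad\langle|v(x)|^2\rangle\leq C\langle|u_+|^2\rangle.
\end{equation}
Partition $\R^d$ into cubes $Q$ of diameter $\frac12$, with centres $z_Q$, and let $Q_x$ be the cube containing $x$. Let $N^+$ be the part of $N$ where $\mu(Q_x)\leq\mu(Q_y)$. A unit ball meets at most $C$ cubes, so for every function $f\geq0$,
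\[
\langle f(y)1_{N^+}\rangle\leq C\sum_Qe^{2\lambda\cdot z_Q}\,\mu(Q)\int_Qf\,d\mu.
\]
For $f=1$ the right-hand side is at most $CE_\lambda(\mu)$. For $f=|v|^2$ it is at most $C\langle|u_+|^2\rangle$, because
\[
\iint_{Q\times Q}|u_+|^2\,d\mu\,d\mu=2\mu(Q)\int_Q|v|^2\,d\mu+2\Big|\int_Qv\,d\mu\Big|^2.
\]
Every symmetric $G\geq0$ satisfies $\langle G\rangle\leq2\langle G1_{N^+}\rangle$. Applying this to $G=1$ and to $G=|v(x)|^2+|v(y)|^2\leq2|u_+|^2+3|v(y)|^2$ gives \eqref{eq:cells}.

Next, we count in $E_\lambda(U\mu)$ only the pairs which come from $N$. This gives
\begin{align*}
E_\lambda(U\mu)-E_\lambda(\mu)&\geq\big\langle(1-|x-y+u_-|^2)\,e^{\lambda\cdot u_+}-(1-|x-y|^2)\big\rangle\\
&\geq\big\langle2(y-x)\cdot u_--|u_-|^2\big\rangle-C|\lambda|\langle|v(x)|\rangle.
\end{align*}
By the symmetry between $x$ and $y$ and the parallelogram law, the first term in the last line equals
\[
\langle|u_+|^2\rangle+4\big\langle(y-F_\mu(x))\cdot v(x)\big\rangle.
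\]
By the definition of $F_\mu$, the second integral here would vanish if its weight $e^{\lambda\cdot(x+y)}$ were replaced by $e^{2\lambda\cdot x}$. On $N$ the ratio of these two weights is $1+O(|\lambda|)$, and $|y-F_\mu(x)|\leq2$. Hence
\[
E_\lambda(U\mu)-E_\lambda(\mu)\geq\langle|u_+|^2\rangle-C|\lambda|\langle|v(x)|\rangle.
\]
The lemma now follows from \eqref{eq:cells} and the inequality $2|\lambda||v|\leq\beta|v|^2+|\lambda|^2/\beta$, with $\beta$ a small constant.
\end{proof}

\begin{corollary}\label{cor:giant}
If $\mu$ is discrete and $t\geq0$, then the largest cluster of the frozen state contains at least a fraction $E_0(U^t\mu)$ of the agents.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:energy}, $E_0$ never decreases. If the final clusters have masses $p_j$, its final value is $\sum_jp_j^2\leq\max_jp_j$.
\end{proof}

\begin{prop}\label{prop:lower}
Suppose a compactly supported profile $\mu$ gives mass at least $p$ to each of two balls of radius $\frac14$ whose centres are $2D$ apart. If $D\geq C\log(2/p)$, then
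\[
T(\mu)\geq\frac{cD^2}{\log(2/p)}.
\]
\end{prop}

\begin{proof}
Suppose $U^T\mu$ is the point mass at $z$. One of the two centres, call it $a$, satisfies $|a-z|\geq D$. Let $\lambda$ have the direction of $a-z$ and the length $\ell=2\log(2/p)/D$. By the assumption on $D$, $\ell$ is small enough for Lemma \ref{lem:energy} to give $E_\lambda(U^{t+1}\mu)\geq e^{-C\ell^2}E_\lambda(U^t\mu)$ for all $t$. Therefore
\[
e^{2\lambda\cdot z}=E_\lambda(U^T\mu)\geq e^{-C\ell^2T}E_\lambda(\mu)\geq e^{-C\ell^2T}\,\frac{p^2}{4}\,e^{2\lambda\cdot a}.
\]
Taking logarithms, $C\ell^2T\geq2\ell D-2\log(2/p)=\ell D$, which is the claim.
\end{proof}

\section{The case of bounded support}

An isolated sphere of large radius loses about $\kappa$ of its squared radius at each step. For a general radial profile, however, the radius may hardly change in a given step. Suppose that almost all the mass lies on the sphere of radius $b$, and that a far lighter shell lies just outside radius $b-1$. The light agents see a tiny cap of the heavy sphere and jump almost all the way to radius $b$, so they overtake the heavy agents.

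We will show that such jumping agents are always heavily outweighed by those they overtake. For a radial profile with compact support and $\gamma>0$, define
\[
M(\mu)=\sup_{r\in\supp\nu}m(r),\qquad\Phi_\gamma(\mu)=\max\{M(\mu),\,R(\mu)^2-\gamma\}.
\]
By \eqref{eq:tau},
\begin{equation}\label{eq:sandwich}
R(U\mu)^2\leq M(\mu)\leq\Phi_\gamma(\mu)\leq R(\mu)^2.
\end{equation}

\begin{prop}\label{prop:shrink}
Let $\mu$ be radial with finite radius $b>\frac12$. Let $0<\eta\leq\frac1{20}$ and $\gamma>0$, and put $Z=[b-\eta,b]$ and $\delta=\frac{2\gamma}{\eta b}$. Assume that
\begin{equation}\label{eq:hyp}
\delta\leq\frac1{32A^3}\qquad\text{and}\qquad(1-\delta)V(r,s)\geq\gamma\quad\text{for all }r,s\in Z.
\end{equation}
Then
\[
\Phi_\gamma(U\mu)\leq\Phi_\gamma(\mu)-(1-2A^2\delta)\gamma.
\]
\end{prop}

\begin{proof}
Put $h=\Phi_\gamma(\mu)-\gamma$, so that $h\geq b^2-2\gamma$. By \eqref{eq:sandwich}, $R(U\mu)^2\leq h+\gamma$. It therefore suffices to prove that
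\begin{equation}\label{eq:goal}
M(U\mu)\leq h+2A^2\delta\gamma.
\end{equation}
Let $J=\{r\in\supp\nu:\tau(r)^2>h\}$. If $J$ is empty, then $M(U\mu)\leq R(U\mu)^2\leq h$. So assume that it is not, and note that $\nu(Z)>0$. There are four steps.

\medskip
{\bf Step 1:} \emph{Every $r\in J$ satisfies $P_r(Z)\geq1-\delta$ and $b-\eta-1\leq r<b-\eta$.}

For $r\in J$ we have $m(r)\geq\tau(r)^2>b^2-2\gamma$, that is, $\int(b^2-s^2)\,dP_r(s)<2\gamma$. The integrand is non-negative, and it is at least $\eta b$ for $s<b-\eta$. Markov's inequality gives $P_r(Z)\geq1-\delta$, and in particular $r\geq b-\eta-1$. If $r$ belonged to $Z$, then \eqref{eq:tau} and \eqref{eq:hyp} would give $\tau(r)^2\leq m(r)-\gamma\leq h$, a contradiction.

\medskip
{\bf Step 2:} \emph{We have $\nu(J)\leq2A\delta\,\nu(Z)$.}

Fix $r\in J$ with $r\leq\inf J+\frac12$. Let $I$ be the set of radii in $[r-\frac12,\,b-\eta)$, so that $J\subseteq I$, and put $k_*=k(r,b-\eta)$. By Lemma \ref{lem:shell}(i), $k(r,s)\leq k_*$ for $s\in Z$. Since $P_r(Z)\geq\frac12$, this gives
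\begin{equation}\label{eq:W}
0<W(r)\leq2k_*\nu(Z).
\end{equation}
For $s\in I$ we have $k(r,s)\geq k_*/A$. This follows from Lemma \ref{lem:shell}(i) if $s\geq r$, and from Lemma \ref{lem:shell}(ii) if $s<r$. Thus $k_*\nu(I)/A\leq W(r)P_r(I)\leq\delta W(r)$, and so
\begin{equation}\label{eq:I}
\nu(J)\leq\nu(I)\leq2A\delta\,\nu(Z).
\end{equation}

\medskip
{\bf Step 3:} \emph{Every $z\in Z$ satisfies $\tau(z)\geq b-\frac45$.}

Keep $r$ and $I$ from Step 2 and put $k_0=k(b,b)$. By Lemma \ref{lem:shell}(ii) and \eqref{eq:I},
\[
W(z)\geq\frac{k_0\nu(Z)}{A},\qquad\int_Ik(z,s)\,d\nu(s)\leq2A^2\delta\,k_0\nu(Z).
\]
For $s<r-\frac12$ we have $s<r<z$, so $k(z,s)\leq k(r,s)$ by Lemma \ref{lem:shell}(i). Step 1 and \eqref{eq:W}, together with $k_*\leq Ak_0$, then give
\[
\int_{s<r-1/2}k(z,s)\,d\nu(s)\leq\delta W(r)\leq2A\delta\,k_0\nu(Z).
\]
Hence $1-P_z(Z)\leq4A^3\delta\leq\frac18$.

Put $u=b-\eta$. For $s\in Z$, Lemma \ref{lem:shell}(v) gives $\pi(z,s)\geq\max\{0,u-\frac1{2u}\}\geq u-\frac1{\sqrt2}$. For every other visible $s$, trivially $\pi(z,s)\geq z-1\geq u-1$. By \eqref{eq:tau},
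\[
\tau(z)\geq b-\frac1{20}-\frac1{\sqrt2}-\frac18\Big(1-\frac1{\sqrt2}\Big)>b-\frac45.
\]

\medskip
{\bf Step 4:} \emph{Proof of \eqref{eq:goal}.}

Let primes refer to the profile $U\mu$, and put
\[
H=\{s\in[0,b]:s^2>h\},\qquad G=\{s\in[0,b]:s^2\leq h,\ s\geq b-\tfrac45\}.
\]
By Steps 1 and 3, $\tau$ maps $Z\cap\supp\nu$ into $G$. By Step 2, therefore,
\[
\nu'(G)\geq\nu(Z)>0,\qquad\nu'(H)=\nu(J)\leq2A\delta\,\nu'(G).
\]
Take any $q\in\supp\nu'$, $g\in G$ and $s\in H$, so that $g<s$. If $q\leq g$, then $k(q,s)\leq k(q,g)$ by Lemma \ref{lem:shell}(i). If $q>g$, then $q$, $g$ and $s$ all lie in $[b-\frac45,b]$, so $k(q,s)\leq Ak(q,g)$ by Lemma \ref{lem:shell}(ii). Integrating over $g$ and $s$, we obtain
\[
\nu'(G)\,P'_q(H)\leq A\,\nu'(H)\,P'_q(G),
\]
so $P'_q(H)\leq2A^2\delta$. Since $s^2\leq h+\gamma$ on $\supp\nu'$, it follows that $m'(q)\leq h+2A^2\delta\gamma$. This proves \eqref{eq:goal}.
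\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}(i)]
First take $\eta=\frac1{20}$ and $\gamma=\gamma_0:=\min\{V_0/2,\,1/(2560A^3)\}$. For every $b>\frac12$ we have $\delta\leq80\gamma_0$, so \eqref{eq:hyp} holds by Lemma \ref{lem:shell}(iii). Thus $\Phi_{\gamma_0}$ drops by at least $\gamma_0/2$ at each step until the radius is at most $\frac12$, and one more step gives a consensus. By \eqref{eq:sandwich},
\begin{equation}\label{eq:crude}
T(\mu)\leq 2R(\mu)^2/\gamma_0+1.
\end{equation}

Now let $0<\varepsilon<1$ and $\gamma=(1-\varepsilon)\kappa$. By Lemma \ref{lem:shell}(iv), there are $\eta\leq\frac1{20}$ and $b_0\geq1$ such that $V(r,s)\geq(1-\frac\varepsilon2)\kappa$ whenever $b\geq b_0$ and $r,s\in[b-\eta,b]$. Enlarge $b_0$ so that $\delta\leq\varepsilon/(32A^3)$ for $b\geq b_0$. Then \eqref{eq:hyp} holds, and $\Phi_\gamma$ drops by at least $(1-\varepsilon)^2\kappa$ at each step for as long as the radius is at least $b_0$. Together with \eqref{eq:crude}, this gives
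\[
T(\mu)\leq\frac{R(\mu)^2}{(1-\varepsilon)^2\kappa}+\frac{2b_0^2}{\gamma_0}+1,
\]
which proves the upper bound.

For the lower bound, note that $U\sigma_s=\sigma_{s'}$ with $s'^2=s^2-V(s,s)$. Since $V(s,s)\to\kappa$, we have $T(\sigma_L)\geq(1/\kappa-o(1))L^2$.
\end{proof}

Weak convergence says nothing about individual agents, and a single stray agent would be enough to spoil a consensus. The next lemma shows that stray agents lag at most one step behind the continuum.

\begin{lemma}\label{lem:stray}
Let $\mu$ be radial with finite radius $b$. If $\mu_n\to\mu$ and $\limsup R(\mu_n)<b+1$, then $\limsup R(U\mu_n)\leq b$.
\end{lemma}

\begin{proof}
Let $x_n\in\supp\mu_n$. We must show that $\limsup|F_{\mu_n}(x_n)|\leq b$. Passing to a subsequence, we may assume that $x_n\to x$, where $|x|<b+1$. If $|x|\leq b-1$, the claim holds because no agent moves by more than $1$.

Otherwise the open unit ball about $x$ meets the sphere of radius $b$, which lies in $\supp\mu$. Hence $\liminf\mu_n(B(x_n))>0$. On the other hand, $\mu_n\{|y|\geq b+\varepsilon\}\to0$ for every $\varepsilon>0$. So all but a vanishing fraction of the mass seen by $x_n$ lies in $B_{b+\varepsilon}$, and the claim follows.
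\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}(ii)]
Put $b_t=R(U^t\mu)$. We claim that $b_t<b_{t+1}+1$. This is clear if $b_t<1$. Otherwise $U^t\mu$ is admissible by Proposition \ref{prop:ties}. As in the proof of that proposition, its map $\tau$ is continuous at $b_t$, so $b_{t+1}\geq\tau(b_t)$. An agent at radius $b_t$ sees positive mass within distance $\frac12$, so it moves by less than $1$. This proves the claim.

Let $\mu_n$ be the empirical measures. By Proposition \ref{prop:ties}, $U^t\mu_n\to U^t\mu$ for every $t$. By assumption, $R(\mu_n)\leq L'<b_0+1$. Lemma \ref{lem:stray} and the claim now give, by induction,
\[
\limsup_{n\to\infty}R(U^{t+1}\mu_n)\leq b_t\qquad(t\geq0).
\]
For $t=T(\mu)$ we have $b_t=0$. So, for all large $n$, $R(U^{t+1}\mu_n)\leq\frac12$ and $U^{t+2}\mu_n$ is a consensus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
The uniform measure $\mu$ on $B_L$ is admissible. Put $T=T(\mu)+2$. Weak convergence is metrisable, so Theorem \ref{thm:radial}(ii) provides a neighbourhood of $\mu$ in which every discrete profile supported in $B_{L+1/2}$ reaches a consensus within $T$ steps. We may take this neighbourhood to be of the form
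\[
\Big\{\tilde\mu:\Big|\int g_j\,d\tilde\mu-\int g_j\,d\mu\Big|<\varepsilon\text{ for }j=1,\dots,l\Big\},
\]
with $g_1,\dots,g_l$ bounded and continuous. By Hoeffding's inequality, it contains the empirical measure of the random sample with probability at least $1-Ce^{-cn}$. It also contains the empirical measure of $h\mathbb Z^d\cap B_L$ for all small $h$. This proves (i), and (ii) follows from Theorem \ref{thm:radial}(i).

For (iii), consider the balls of radius $\frac14$ about $\pm(L-\frac14)e$. Each has $\mu$-measure $(4L)^{-d}$. Each therefore has empirical measure at least $p=\frac12(4L)^{-d}$, with probability tending to $1$ in the random case and for all small $h$ in the equally spaced case. Now apply Proposition \ref{prop:lower} with $D=L-\frac14$.
\end{proof}

\begin{rem}
The proof of (i) applies to samples from any distribution on $B_{L+1/2}$ which lies in the neighbourhood above, whether it is symmetric or not. For each $L$, consensus therefore also holds for all ellipses and polygons sufficiently close to the disc of radius $L$.
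\end{rem}

\section{The case of Gaussian tails}

Here there is no outermost shell to follow. Instead we show that curvature makes an exponential moment contract. Recall that $\nu$ and $\nu'$ denote the radial laws of $\mu$ and $U\mu$.

\begin{prop}\label{prop:drift}
Let $0<\varepsilon\leq1$ and $\varphi(s)=e^{\varepsilon s^2}$. There are $\theta<1$ and $C<\infty$, depending only on $d$ and $\varepsilon$, such that every radial profile satisfies
\[
\int\varphi\,d\nu'\leq\theta\int\varphi\,d\nu+C.
\]
\end{prop}

\begin{proof}
Write $\Psi=\int\varphi\,d\nu$, which we may assume to be finite. Choose $\beta>1$ with $\beta e^{-\varepsilon V_0}<1$. By Lemma \ref{lem:shell}(iv), there are $0<\eta\leq\frac18$ and $r_0\geq2$ such that
\begin{equation}\label{eq:flat}
k(r,s)\leq\beta k(r,s')\qquad\text{if }r>r_0\text{ and }|s-r|,\,|s'-r|\leq4\eta.
\end{equation}
We keep $\eta$ fixed and will enlarge $r_0$ at the end. Put $\Delta=\varepsilon\eta r_0$ and assume that $\Delta\geq1$.

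We begin with a counting estimate. For $r\in\supp\nu$, let $I_r=[r-\frac\eta2,r+\frac\eta2]$ and $p(r)=P_r(I_r)$. By Lemma \ref{lem:shell}(ii),
\[
\frac1{p(r)}\int\varphi\,dP_r\leq\frac{A}{\nu(I_r)}\int_{|s-r|\leq1}\varphi(s)\,d\nu(s).
\]
For fixed $s$, cover $[s-1,s+1]$ by at most $5/\eta$ intervals of length $\eta/2$. The integral of $1/\nu(I_r)$ against $d\nu(r)$ over each of them is at most $1$. By Fubini's theorem,
\begin{equation}\label{eq:count}
\int\frac1{p(r)}\Big(\int\varphi\,dP_r\Big)d\nu(r)\leq\frac{5A}{\eta}\,\Psi.
\end{equation}

We must bound $\int\varphi(\tau(r))\,d\nu(r)$. The radii $r\leq r_0$ contribute at most $C:=\varphi(r_0+1)$. For $r>r_0$, put
\[
\rho=\sqrt{m(r)},\qquad\xi(s)=\varepsilon(s^2-\rho^2).
\]
Then $\tau(r)\leq\rho$, $\varphi(s)=\varphi(\rho)e^{\xi(s)}$ and $\int\xi\,dP_r=0$. We divide these radii into three classes.

\medskip
{\bf Case 1:} $\rho\leq r-\eta$.

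Here $\varphi(\tau(r))\leq e^{-\Delta}\varphi(r)$, so this class contributes at most $e^{-\Delta}\Psi$.

\medskip
{\bf Case 2:} $\rho\geq r+\eta$.

Here $\xi\leq-\Delta$ on $I_r$. Hence $e^\xi\geq1+\xi+(\Delta-1)1_{I_r}$, and so
\[
\int e^\xi\,dP_r\geq1+(\Delta-1)p(r)\geq\Delta\,p(r).
\]
This says that $\varphi(\rho)\leq(\Delta p(r))^{-1}\int\varphi\,dP_r$. By \eqref{eq:count}, this class contributes at most $\frac{5A}{\eta\Delta}\Psi$.

\medskip
{\bf Case 3:} $|\rho-r|<\eta$.

If $2\eta<|s-r|\leq1$, then $|\xi(s)|\geq\Delta$, which implies $1+\xi(s)\leq(1+\Delta)e^{-\Delta}e^{\xi(s)}$. For $|s-r|\leq2\eta$ we use $1+\xi\leq e^\xi$. Thus
\[
\varphi(\rho)=\varphi(\rho)\int(1+\xi)\,dP_r\leq\int_{|s-r|\leq2\eta}\varphi\,dP_r+(1+\Delta)e^{-\Delta}\int\varphi\,dP_r.
\]
Write $\bar V(r)=\int V(r,s)\,dP_r(s)$. By \eqref{eq:tau}, $\varphi(\tau(r))\leq e^{-\varepsilon\bar V(r)}\varphi(\rho)$, so
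\begin{equation}\label{eq:stay}
\varphi(\tau(r))\leq\int_{|s-r|\leq2\eta}e^{-\varepsilon\bar V(r)}\frac{k(r,s)}{W(r)}\,\varphi(s)\,d\nu(s)+(1+\Delta)e^{-\Delta}\int\varphi\,dP_r.
\end{equation}
By \eqref{eq:count}, the last term contributes at most $\frac{5A}\eta(1+\Delta)e^{-\Delta}\Psi$.

For the other term, fix $s\in\supp\nu$ and let $K=[s-2\eta,s+2\eta]$. For $r\in K$ with $r>r_0$, put $q=P_r(K)$. Lemma \ref{lem:shell}(iii) gives $\bar V(r)\geq V_0q$, and \eqref{eq:flat} gives $k(r,s)/W(r)\leq\beta q/\nu(K)$. Since $\varepsilon V_0\leq1$, the function $qe^{-\varepsilon V_0q}$ is increasing on $[0,1]$. Therefore
\[
e^{-\varepsilon\bar V(r)}\frac{k(r,s)}{W(r)}\leq\frac{\beta e^{-\varepsilon V_0}}{\nu(K)}.
\]
Integrating first over $r\in K$ and then over $s$, we see that the first term of \eqref{eq:stay} contributes at most $\beta e^{-\varepsilon V_0}\Psi$.

\medskip
Adding the three cases, we may take
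\[
\theta=\beta e^{-\varepsilon V_0}+e^{-\Delta}+\frac{5A}{\eta}\Big(\frac1\Delta+(1+\Delta)e^{-\Delta}\Big).
\]
This is less than $1$ once $r_0$, and with it $\Delta$, is large enough.
\end{proof}

\begin{corollary}\label{cor:conv}
If $\mu$ is radial and $\int e^{\varepsilon|x|^2}d\mu<\infty$ for some $\varepsilon>0$, then $U^t\mu$ converges to the point mass at the origin.
\end{corollary}

\begin{proof}
We may assume that $\varepsilon\leq1$. Write $\mu^t=U^t\mu$, and let $W_t$ and $v_t$ be its visible mass and displacement. By Proposition \ref{prop:drift}, $\int e^{\varepsilon|x|^2}d\mu^t$ is bounded in $t$. So the sequence $\mu^t$ is tight and has bounded second moments.

Since $E_0\leq1$, Lemma \ref{lem:energy} with $\lambda=0$ shows that $\int W_t|v_t|^2d\mu^t\to0$. By the Cauchy-Schwarz inequality and $W_t\leq1$,
\begin{align*}
\iint_N|x-y|^2\,d\mu^t\,d\mu^t&=-2\int W_t(x)\,x\cdot v_t(x)\,d\mu^t\\
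&\leq2\Big(\int|x|^2d\mu^t\Big)^{1/2}\Big(\int W_t|v_t|^2d\mu^t\Big)^{1/2}\longrightarrow0.
\end{align*}
Every limit point $\mu^*$ is thus radial and satisfies $\iint|x-y|^2(1-|x-y|)_+\,d\mu^*d\mu^*=0$. Hence no two points of its support are at a distance in $(0,1)$. Every sphere of positive radius contains two such points, so $\supp\mu^*=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Almost surely, the empirical measures $\mu_n$ converge weakly to $\mu$. The function $E_0$ is weakly continuous and equals $1$ at a point mass. Given $\zeta>0$, Corollary \ref{cor:conv} therefore provides a $t$ with $E_0(U^t\mu)>1-\zeta$. By Proposition \ref{prop:ties}, $E_0(U^t\mu_n)>1-\zeta$ for all large $n$. By Corollary \ref{cor:giant}, the largest final cluster then contains more than $(1-\zeta)n$ agents.
\end{proof}

\section{Final remarks}

The restriction to $d\geq2$ in Theorem \ref{thm:radial} is necessary. The example in \cite{WH} is a symmetric density on an interval, and it never reaches a consensus. We do not settle the original one-dimensional conjectures of Hegselmann and Lorenz. What we do obtain on the line is Proposition \ref{prop:lower}: if a large uniform population on a long interval $[0,L]$ reaches a consensus at all, it needs at least $cL^2/\log L$ steps.

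Our proofs give no explicit bound on the number of agents required, and we expect it to be enormous. Heuristically, a thin ring is unstable along its length, just as a uniformly filled line is. Sampling noise of size $n^{-1/2}$ should then break the ring after a number of steps of order $\log n$, whereas it has to survive for a number of steps of order $L^2$. This suggests that $\log n$ must be at least of order $L^2$, in which case simulations on a disc would show an apparent threshold for every feasible $n$. We have not proven this.

The following questions seem natural.
\begin{itemize}
\item How many random agents are needed for a consensus in $B_L$?
\item Is the time to consensus for the uniform ball asymptotic to $\frac{d+1}{d-1}L^2$, as it is for the sphere?
\item Does Theorem \ref{thm:gauss} hold without a condition on the tails?
\item Is the ball the only convex body all of whose dilates lead to a consensus?
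\end{itemize}

\end{document}
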